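\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title{Gaps in the lengths of indecomposable modules over artinian PI rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16G10; Secondary: 16G60, 16P20, 12H10}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}

\begin{document}

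\begin{abstract}
We construct a hereditary artinian PI ring of infinite representation
type whose indecomposable modules of finite length are determined by
their composition factors and never have length $6,10,14,\ldots$. A
second such ring has infinitely many indecomposables of length two and
precisely two of every other length. Thus neither Bongartz's no gap
theorem nor Smal{\o}'s inductive step for the second Brauer-Thrall
conjecture extends to artinian PI rings.
\end{abstract}

\maketitle

The first Brauer-Thrall conjecture was proved by Roiter \cite{Ro} for
finite dimensional algebras and by Auslander \cite{A} for artinian
rings. Several later results describe the lengths of indecomposable
modules more closely. Bongartz \cite{B} showed that these lengths have
no gaps in a $k$-linear abelian category whose simple objects have
endomorphism ring $k$. Ringel \cite{R2} proved, for finite dimensional
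algebras over an algebraically closed field, that every length which
occurs is the length of an accessible module. Iovanov and Koffi
\cite[\S5]{IK} state the conjecture that over any algebra, all
indecomposables of finite length are accessible. Smal{\o} \cite{Sm}
showed that an Artin algebra with infinitely many indecomposables of one
length has this property for infinitely many lengths. Finally, an Artin
algebra whose indecomposables are determined by their composition
factors has finite representation type. This was conjectured in
\cite{ARS} and proved recently in \cite{CCWX,LZ}.

In this note we decide whether these statements hold for artinian rings
satisfying a polynomial identity. Such PI rings are close to Artin
algebras; for example, they satisfy the pure semisimplicity conjecture
\cite{H}. We show that each of the statements fails, already for
triangular $2\times2$ matrix rings with commutative fields on the
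diagonal. In particular, the conjecture in \cite{IK}, read for arbitrary
algebras, is false over every ground field. Our rings are not finitely
generated over their centres. We therefore do not settle Ringel's
question \cite{R2} on accessibility for finite dimensional algebras over
an algebraically closed field, nor the no gap problem for arbitrary
Artin algebras.

The closest earlier work is \cite{R1}. There Ringel used a
differentially closed field, following Cozzens \cite{C}, to obtain a
hereditary artinian ring of infinite type with only finitely many
indecomposables of each length. The idea of enlarging the field until
most regular modules split comes from that example, in which, however,
one tube supplies an indecomposable of every even length. We replace the
derivation by two involutions, so that the surviving tube contains only
modules of length divisible by four. A single gap can also be read off
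from \cite{DRS,Sc}: Schofield's skew field extensions yield a ring whose
indecomposables have dimension vectors $(1,0)$, $(2,1)$, $(3,2)$,
$(1,1)$, $(0,1)$. That ring has finite type and is not a PI ring.

The first section concerns commutative rings with two involutions and
constructs the two examples that we need. In the second section we
attach to such a ring a hereditary artinian ring and classify its
modules. The method is that of Dlab and Ringel \cite{DR,R1}, and
classifications of this kind are known in much greater generality
\cite{BC}; we give a short direct proof. The last section contains the
main results.

\section{Pairs of involutions}

\subsection*{Dihedral rings}
By a \emph{dihedral ring} $(K,s,t)$ we mean a commutative ring $K$ with
automorphisms $s,t$ such that $s^2=\id=t^2$ and one of the following
holds:
\begin{enumerate}
\item[(D1)] $K$ is a field and $s\neq\id\neq t$.
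\item[(D2)] $K=L\times L$ for a field $L$, and both $s$ and $t$
interchange the idempotents $(1,0)$ and $(0,1)$.
\end{enumerate}
In either case the fixed rings $K^s$ and $K^t$ are fields, $K$ has
dimension two over each of them, and $ts$ fixes every idempotent of $K$.

An \emph{$s$-space} is a finitely generated $K$-module $U$ with an
additive involution, again denoted by $s$, such that $s(au)=s(a)s(u)$
for $a\in K$ and $u\in U$. By Galois descent, the map
$K\otimes_{K^s}U^s\to U$ is bijective. So $U$ is free, of rank
$\rk U=\dim_{K^s}U^s$, and the category of $s$-spaces is equivalent to
that of finite dimensional $K^s$-vector spaces. The dual
$U^*=\Hom_K(U,K)$ is an $s$-space via $s\lambda=s\circ\lambda\circ s$.
The same remarks apply to $t$-spaces.

A \emph{representation} of $(K,s,t)$ is a $K$-module which is both an
$s$-space and a $t$-space. No relation between the two involutions is
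imposed. We call $K$ itself the \emph{trivial representation}.

\subsection*{A field with only trivial representations}

\begin{prop}\label{pr:generic}
For every field $k$ there is a dihedral ring $(K,s,t)$ of type
{\rm (D1)} with $k\subseteq K^s\cap K^t$ such that each representation
is a direct sum of copies of the trivial one. One can arrange that
$t=rsr$ for a further $k$-linear involution $r$ of $K$.
\end{prop}

\begin{proof}
Let $(F,s,r)$ be any dihedral ring of type (D1). Choose representatives
$V_\alpha$ for the isomorphism classes of its representations and put
$n_\alpha=\rk V_\alpha$. Let $F'$ be the field of fractions of the
symmetric $F$-algebra on $\bigoplus_\alpha(V_\alpha^*)^{n_\alpha}$. The
involutions $s$ and $r$ of $F$ and of the spaces $V_\alpha^*$ extend to
involutions of $F'$.

Fix $V=V_\alpha$, with basis $v_1,\ldots,v_n$ and dual basis
$\lambda_1,\ldots,\lambda_n$. Write $\lambda_{ij}\in F'$ for the element
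$\lambda_i$ of the $j$th copy of $V^*$. The tensor
$\sum_i\lambda_i\otimes v_i$ corresponds to $\id_V$ and is therefore
fixed by $s$ and $r$. Hence so are the elements
\[
c_j=\sum_i\lambda_{ij}\otimes v_i\in F'\otimes_FV\qquad(1\leq j\leq n).
\]
They form a basis, because the $\lambda_{ij}$ are independent
indeterminates over $F$.

Now start with $F_0=k(z)$, where both $s$ and $r$ send $z$ to $z^{-1}$.
Put $F_{m+1}=F_m'$ and $K=\bigcup_mF_m$. Given a representation of
$(K,s,r)$ and a basis, the matrices of $s$ and $r$ have entries in some
$F_m$. The $F_m$-span of the basis is then a representation of
$(F_m,s,r)$, and it acquires a fixed basis over $F_{m+1}$. Thus every
representation of $(K,s,r)$ has a basis fixed by $s$ and $r$.

Put $t=rsr$, and let $V$ be a representation of $(K,s,t)$. Let $rV$ be a
copy of $V$, with elements $rv$ and scalar multiplication
$a\cdot rv=r(r(a)v)$. Then $V\oplus rV$ is a representation of
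$(K,s,r)$, where $r$ interchanges the summands and $s(rv)=r(tv)$. It has
a basis fixed by $s$ and $r$, hence by $t$. As a representation of
$(K,s,t)$ it is therefore a direct sum of copies of $K$, and it has $V$
as a direct summand. The Krull-Remak-Schmidt theorem finishes the proof.
\end{proof}

\subsection*{Puiseux series}
Let $k$ be an algebraically closed field of characteristic $p>0$.
Consider the field $L=\bigcup_{m\geq1}k((z^{1/m}))$ and the automorphism
$\sigma$ which raises each coefficient of a series to its $p$th power.
We obtain a dihedral ring of type (D2) by setting
\begin{equation}\label{eq:puiseux}
K=L\times L,\qquad s(a,b)=(b,a),\qquad
t(a,b)=(\sigma(b),\sigma^{-1}(a)).
\end{equation}

We use the Dieudonn\'e-Manin theorem in equal characteristic
\cite[Theorem~2.4.5]{La}. It says that a finite dimensional
$k((z))$-vector space with a bijective $\sigma$-semilinear operator
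$\phi$ is a direct sum of subspaces having a basis
$v,\phi v,\ldots,\phi^{d-1}v$ with $\phi^dv=z^cv$, for suitable integers
$d\geq1$ and $c$.

\begin{prop}\label{pr:puiseux}
Every representation of the dihedral ring \eqref{eq:puiseux} is a direct
sum of representations of rank one, and there are infinitely many
isomorphism classes of rank one.
\end{prop}

\begin{proof}
Sending a representation $V$ to the $L$-vector space $(1,0)V$ with the
operator $\phi=ts$ gives an equivalence with the category of pairs
$(N,\phi)$, where $N$ is a finite dimensional $L$-vector space and
$\phi$ is bijective and $\sigma$-semilinear. An inverse sends $(N,\phi)$
to $N\oplus sN$, with $t(sv)=\phi v$ and $tv=s\phi^{-1}v$. The rank of
$V$ is the dimension of $N$.

Each pair $(N,\phi)$ is defined over some $k((z^{1/m}))$. By the theorem
above we may assume that $N$ has a basis $v,\phi v,\ldots,\phi^{d-1}v$
with $\phi^dv=z^{d\lambda}v$ and $\lambda\in\mathbb Q$. For
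$\zeta\in\mathbb F_{p^d}$ put
\[
v_\zeta=\sum_{i=0}^{d-1}\zeta^{p^i}z^{-i\lambda}\phi^iv.
\]
Then $\phi v_\zeta=z^\lambda v_\zeta$. These vectors span $N$, since the
automorphisms of $\mathbb F_{p^d}$ are linearly independent over $L$.
Hence $N$ is a direct sum of copies of $(L,z^\lambda\sigma)$.

If $(L,z^\lambda\sigma)\cong(L,z^\mu\sigma)$, then
$z^{\lambda-\mu}=\sigma(a)/a$ for some nonzero $a\in L$. This forces
$\lambda=\mu$, because $\sigma$ preserves the order of a series.
\end{proof}

\section{A hereditary ring}

Throughout this section we fix a dihedral ring $(K,s,t)$ and put
\[
R=R(K,s,t)=\begin{bmatrix}K^t&K\\0&K^s\end{bmatrix}.
\]
This ring is artinian and hereditary on both sides. Its radical has
square zero and contains all commutators, so $R$ satisfies the
polynomial identity $[x_1,x_2][x_3,x_4]=0$. From now on, modules are
left modules of finite length.

\subsection*{Modules as linear maps}
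Let $\A$ be the category of triples $X=(U,W,f)$, where $U$ is an
$s$-space, $W$ is a $t$-space, and $f\colon U\to W$ is $K$-linear. A
morphism is a pair consisting of a map of $s$-spaces and a map of
$t$-spaces, compatible with $f$. We write $\A'$ for the corresponding
category attached to $(K,t,s)$.

\begin{lem}
The category of $R$-modules is equivalent to $\A$. The module
corresponding to $(U,W,f)$ has length $\rk U+\rk W$.
\end{lem}

\begin{proof}
An $R$-module consists of a $K^s$-space $V_1$, a $K^t$-space $V_2$, and
a $K^t$-linear map $\mu\colon K\otimes_{K^s}V_1\to V_2$. Put
$U=K\otimes_{K^s}V_1$ and $W=K\otimes_{K^t}V_2$, so that $V_2=W^t$. It
suffices to show that the natural map
\[
\Hom_K(U,W)\longrightarrow\Hom_{K^t}(U,V_2),\qquad f\mapsto(1+t)\circ f,
\]
is bijective. Both sides have the same dimension over $K^t$. If
$(1+t)\circ f=0$ and $w$ lies in the image of $f$, then
$aw+t(a)t(w)=0$ for all $a\in K$. Thus $t(w)=-w$ and $(a-t(a))w=0$. We
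can choose $a$ such that $a-t(a)$ is invertible, and so $w=0$.
\end{proof}

The simple objects of $\A$ are the injective object $S_1=(K,0,0)$ and
the projective object $S_2=(0,K,0)$. The \emph{dimension vector} of
$X=(U,W,f)$ is $(\rk U,\rk W)$; it records the multiplicities of $S_1$
and $S_2$ as composition factors. The \emph{defect} of $X$ is
$\partial X=\rk W-\rk U$.

\subsection*{Reflections}
For a finitely generated $K$-module $U$, let $\Ind U=U\oplus tU$ be the
$t$-space freely generated by $U$. The inclusion $U\to\Ind U$ identifies
maps of $t$-spaces $\Ind U\to W$ with $K$-linear maps $U\to W$. The
projection $\Ind U\to U$ identifies maps of $t$-spaces $W'\to\Ind U$
with $K$-linear maps $W'\to U$.

An object of $\A$ is therefore an $s$-space $U$ with a map of $t$-spaces
$\Ind U\to W$. This map is surjective precisely when the object has no
direct summand $S_2$. An object of $\A'$ is an $s$-space $U$ with a map
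of $t$-spaces $W'\to\Ind U$, and this map is injective precisely when
the object has no direct summand $S_1$. Taking kernels and cokernels
gives an equivalence $\Phi$ from the objects of $\A$ without summand
$S_2$ to the objects of $\A'$ without summand $S_1$. It acts on
dimension vectors by $(a,b)\mapsto(2a-b,a)$. So it preserves the defect
and lowers the length by twice the defect. We use the same letter for
the functor with the roles of $\A$ and $\A'$ exchanged.

\begin{lem}\label{le:defect}
Every indecomposable object of $\A$ has defect $-1$, $0$ or $1$. For
each $n\geq0$ there is, up to isomorphism, exactly one indecomposable of
dimension vector $(n,n+1)$ and exactly one of dimension vector
$(n+1,n)$. If $Q$ and $X$ are indecomposable with $\partial Q<0$ and
$\partial X=0$, then $\Hom(Q,X)=0$.
\end{lem}

\begin{proof}
Let $P$ be indecomposable with $\partial P>0$. We can apply $\Phi$ as
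long as the object is not $S_2$, and each application lowers the length.
Hence $\Phi^nP\cong S_2$ for some $n$. It follows that $P$ has dimension
vector $(n,n+1)$ and is determined by $n$. Conversely, $\Phi^{-n}S_2$ is
defined for every $n$, since an indecomposable of positive defect is not
$S_1$. Here we start in $\A$ or $\A'$ according to the parity of $n$.

In the same way, the indecomposables $Q$ of negative defect are
precisely the objects $\Phi^nS_1$. All powers of $\Phi^{-1}$ are defined
on an indecomposable $X$ of defect zero, and
$\Hom(Q,X)\cong\Hom(S_1,\Phi^{-n}X)$. This group vanishes, because a
nonzero map from the simple injective object $S_1$ splits.
\end{proof}

\subsection*{Regular objects}
An object is \emph{regular} if all its indecomposable summands have
defect zero. By Lemma~\ref{le:defect}, an object $X$ is regular if and
only if $\partial X=0$ and $\partial X'\geq0$ for all subobjects $X'$.
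The image of a map between regular objects thus has defect zero. It
follows that the regular objects are closed under kernels, cokernels and
extensions, and so they form an abelian length category.

Let $\B$ be the category of objects $(U,W,f)$ such that $f$ is
bijective. These objects are regular, and $\B$ is closed under
extensions. Identifying $U$ with $W$ shows that $\B$ is equivalent to
the category of representations of $(K,s,t)$.

For $n\geq1$ we define an object $T_n=(U,W,f)$ as follows. The module
$U$ has basis $x_i,sx_i$ and the module $W$ has basis $y_i,ty_i$, where
$1\leq i\leq n$. With $y_0=0$ we set
\[
f(sx_i)=y_i\qquad\text{and}\qquad f(x_i)=ty_{i-1}.
\]
Then $\Ker f=Kx_1$, and $\Coker f$ is free on the class of $ty_n$.
Moreover, $T_n\subseteq T_{n+1}$ with quotient $T:=T_1$. Each $a\in K$
defines an endomorphism $\hat a$ of $T_n$ by
\[
x_i\mapsto a_ix_i,\qquad y_i\mapsto s(a_i)y_i,\qquad
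\text{where }a_i=(ts)^{i-1}(a).
\]
It acts on $\Coker f$ as multiplication by $(ts)^n(a)$. For a primitive
idempotent $e\in K$, we write $T_n^e$ for the image of $\hat e$ and put
$T^e=T_1^e$. In case (D1) we have $e=1$, and the dimension vector of
$T_n^e$ is $(2n,2n)$. In case (D2) there are two choices for $e$, and
the dimension vector is $(n,n)$.

\begin{lem}\label{le:ext}
For $X=(U,W,f)$ in $\A$ there are natural isomorphisms
\[
\Hom(T^e,X)\cong e\Ker f\qquad\text{and}\qquad
\Ext^1(T^e,X)\cong e\Coker f.
\]
If $X$ belongs to $\B$, then also $\Hom(X,T)=0=\Ext^1(X,T)$.
\end{lem}

\begin{proof}
Let $U_0=Kx\oplus Ksx$ and $P=(U_0,\Ind U_0,\iota)$, where $\iota$ is
the inclusion. Let $P'=(0,Ky\oplus Kty,0)$. Evaluation at $x$ and $y$
gives $\Hom(P,X)\cong U$ and $\Hom(P',X)\cong W$, so both objects are
projective. The map $P'\to P$ given by $y\mapsto\iota(x)$ is injective
with cokernel $T$, and it induces the map $f\colon U\to W$. The
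endomorphism $\hat a$ of $T$ lifts to this resolution via $x\mapsto ax$
and $y\mapsto ay$. This proves the first assertion.

The assignment $X\mapsto(W^*,U^*,f^*)$ is a duality between $\A$ and
$\A'$. It preserves the bijectivity of $f$, and passing to dual bases
shows that it sends $T$ to the corresponding object of $\A'$. So the
second assertion follows from the first.
\end{proof}

\begin{lem}\label{le:split}
The objects $T^e$ are simple in the category of regular objects. Every
regular object is the direct sum of an object of $\B$ and an object
filtered by the $T^e$.
\end{lem}

\begin{proof}
By Lemma~\ref{le:ext}, the map $a\mapsto\hat a$ is an isomorphism
$K\to\End(T)$. So $T^e$ is indecomposable of defect zero, and hence
regular. In case (D2) it has dimension vector $(1,1)$ and is clearly
simple regular. In case (D1), a proper nonzero regular subobject of $T$
would have dimension vector $(1,1)$ and a nonzero structure map. It
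would thus belong to $\B$, contrary to Lemma~\ref{le:ext}.

Let $Y=(U,W,f)$ be simple regular and not isomorphic to any $T^e$. Then
$\Hom(T,Y)=0$, so $f$ is injective. Since $\rk U=\rk W$, the object $Y$
belongs to $\B$. By Lemma~\ref{le:ext}, the group $\Ext^1$ vanishes in
both directions between objects of $\B$ and objects filtered by the
$T^e$. The decomposition now follows by induction on the length.
\end{proof}

\subsection*{The tubes}
Let $\T$ be the category of regular objects whose regular composition
factors are of the form $T^e$.

\begin{lem}\label{le:tube}
The objects $T_n^e$ are indecomposable and pairwise non-isomorphic.
Every object of $\T$ is a direct sum of such objects.
\end{lem}

\begin{proof}
For every nonzero object of $\T$, the kernel of the structure map is
nonzero. For $T_n^e$ it is the simple $K$-module $Kex_1$. Therefore
$T_n^e$ is indecomposable, and its isomorphism class determines $e$ and
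$n$.

Lemma~\ref{le:ext} shows that $\Ext^1(T^e,T_n^{e'})$ vanishes for
$e\neq e'$, and that for $e=e'$ it is one dimensional over the field
$Ke$. The automorphisms of $T_n^e$ induced by the $\hat a$ act
transitively on its nonzero elements. Hence every nonsplit extension of
$T^e$ by $T_n^e$ has middle term isomorphic to $T_{n+1}^e$. For
$m\leq n$, shifting the indices gives an epimorphism $T_n^e\to T_m^e$
which is bijective on $\Ext^1(T^e,-)$. Consequently, a given nonzero
element of $\Ext^1(T^e,T_n^e)$ can be sent to any element of
$\Ext^1(T^e,T_m^e)$ by a suitable morphism $T_n^e\to T_m^e$.

Now let $X\neq0$ belong to $\T$. By induction on the length, there is an
exact sequence
\[
0\longrightarrow\bigoplus_iY_i\longrightarrow X\longrightarrow T^e
\longrightarrow0
\]
with each $Y_i$ of the required form. Write $(\xi_i)$ for its class. If
all $\xi_i$ vanish, we are done. Otherwise, choose $j$ with $\xi_j\neq0$
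and $Y_j=T_n^e$ as long as possible. For each $i\neq j$ there is a
morphism $\alpha_i\colon Y_j\to Y_i$ sending $\xi_j$ to $\xi_i$. After
applying the automorphism $\id-\sum_{i\neq j}\alpha_i$ of
$\bigoplus_iY_i$, only the component $\xi_j$ is nonzero. Thus
$X\cong T_{n+1}^e\oplus\bigoplus_{i\neq j}Y_i$.
\end{proof}

Lemmas~\ref{le:defect}, \ref{le:split} and \ref{le:tube} combine to give
the following classification.

\begin{prop}\label{pr:list}
A complete list of the indecomposable $R(K,s,t)$-modules, without
repetitions, consists of
\begin{enumerate}
\item one module for each dimension vector $(n,n+1)$ and $(n+1,n)$, with
$n\geq0$;
\item for each $n\geq1$, one module of dimension vector $(2n,2n)$ in
case {\rm (D1)}, and two modules of dimension vector $(n,n)$ in case
{\rm (D2)};
\item one module of dimension vector $(n,n)$ for each isomorphism class
of indecomposable representations of $(K,s,t)$ of rank $n$.\qed
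\end{enumerate}
\end{prop}

\section{The lengths of the indecomposables}

For an artinian ring $R$, let $\nu_R(\ell)$ be the number of isomorphism
classes of indecomposable $R$-modules of length $\ell$.

\subsection*{Infinitely many gaps}

\begin{thm}\label{th:gaps}
For every field $k$ there is a hereditary artinian PI ring $R$, which is
a $k$-algebra, such that
\[
\nu_R(\ell)=
\begin{cases}
2&\text{if $\ell$ is odd},\\
1&\text{if $\ell=2$ or $\ell\equiv0\pmod4$},\\
0&\text{if $\ell=6,10,14,\ldots$.}
\end{cases}
\]
Two indecomposable $R$-modules with the same composition factors,
counted with multiplicities, are isomorphic.
\end{thm}

\begin{proof}
Take $R=R(K,s,t)$ for the dihedral ring of
Proposition~\ref{pr:generic}. It has type (D1), and its only
indecomposable representation is the trivial one. By
Proposition~\ref{pr:list}, the dimension vectors of the indecomposable
$R$-modules are
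\[
(n,n+1),\quad(n+1,n)\quad(n\geq0),\qquad(2n,2n)\quad(n\geq1),\qquad(1,1),
\]
and each of them occurs exactly once.
\end{proof}

So Bongartz's hypothesis on the endomorphism rings of the simple objects
cannot be weakened to their commutativity, even over an algebraically
closed field $k$. Also, $R$ has infinite representation type although
its indecomposables are determined by their composition factors. Hence
the theorem of \cite{CCWX,LZ} does not extend to artinian PI rings.

\subsection*{Accessible modules}
Following \cite{R2}, a module is \emph{accessible} if it is simple, or
if it is indecomposable of length $\ell\geq2$ and has an accessible
submodule or factor module of length $\ell-1$.

\begin{cor}
The ring of Theorem~\ref{th:gaps} has infinitely many indecomposable
modules, but at most eight of them are accessible.
\end{cor}

\begin{proof}
An accessible module of length at least six would have an indecomposable
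subquotient of length six, and there is no such module. Exactly eight
indecomposables have length at most five.
\end{proof}

\subsection*{Local rings}
The same gaps occur for a twisted analogue of the algebra
$k[x,y]/(x,y)^2$.

\begin{cor}
For every field $k$ there is a local artinian PI ring $\Lambda$ of
length three, which is a $k$-algebra, such that $\nu_\Lambda(\ell)=0$ if
and only if $\ell\in\{6,10,14,\ldots\}$.
\end{cor}

\begin{proof}
Take $K,s,t,r$ as in Proposition~\ref{pr:generic}. The involution $r$
restricts to an isomorphism $K^s\to K^t$. Let $\Lambda=K^s\oplus K$ with
multiplication
\[
(a,m)(b,n)=(ab,\,r(a)n+mb).
\]
Its radical $J=K$ has square zero and contains all commutators. A
$\Lambda$-module $M$ yields an $R$-module $(M/JM,JM,\mu)$ of the same
length, where $JM$ is viewed as a $K^t$-space via $r$ and $\mu$ is
multiplication.

The $R$-modules obtained in this way are precisely those with $\mu$
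surjective, that is, those without a direct summand $S_2$. The functor
is full, since $M=V\oplus JM$ for some $K^s$-subspace $V$. The morphisms
which it annihilates have their image in the radical, so the composite
of any two of them is zero. The functor therefore induces a bijection
between the isomorphism classes of indecomposable $\Lambda$-modules and
those of indecomposable $R$-modules other than $S_2$. Now apply
Theorem~\ref{th:gaps}.
\end{proof}

\subsection*{Smal{\o}'s inductive step}

\begin{thm}
There is a hereditary artinian PI ring $R$ such that $\nu_R(2)$ is
infinite and $\nu_R(\ell)=2$ for every $\ell\neq2$.
\end{thm}

\begin{proof}
Take $R=R(K,s,t)$ for the dihedral ring \eqref{eq:puiseux}, which has
type (D2). Parts (1) and (2) of Proposition~\ref{pr:list} contribute two
modules of each length. By Proposition~\ref{pr:puiseux}, part (3)
contributes infinitely many modules, all of length two.
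\end{proof}

\begin{rem}
Both theorems rest on the semisimplicity of $\B$. The regular modules in
$\B$ have no self-extensions, so they produce no indecomposables of
greater length. This cannot happen when $R$ is finite dimensional over
its centre. In that case the Euler form is isotropic on the vector
$(1,1)$, and every module with this dimension vector has a nonsplit
self-extension.
\end{rem}

\end{document}
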